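\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eop}{\hfill$\square$}
\numberwithin{equation}{section}

\begin{document}
\title{An Explicit Hessian Equation for the Octonionic Singular Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note revisits the octonionic singular solutions of Nadirashvili and Vl\u adu\c t [NV4]. Their main theorem is false for some of the planes for which it is stated. We correct it, keeping all planes and all exponents, and give a short proof in which the equation is written down explicitly.

The equations in question have the form
\begin{equation}\label{eq}
F(D^2u)=0,
\end{equation}
where $F$ is a function on the symmetric $n\times n$ matrices. Such an equation is {\it uniformly elliptic} if, for some $C\ge1$,
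\begin{equation}\label{ell}
C^{-1}\|N\|\le F(S+N)-F(S)\le C\|N\|\qquad\text{for all $S$ and all }N\ge0;
\end{equation}
we use the operator norm. It is a {\it Hessian equation} if $F(S)$ is determined by the eigenvalues $\lambda_1(S)\ge\dots\ge\lambda_n(S)$. It is a uniformly elliptic {\it Isaacs equation} if
\begin{equation}\label{isaacs}
F(S)=\sup_b\inf_a\Tr(E_{ab}S),\qquad I\le E_{ab}\le\kappa I,
\end{equation}
for a family of symmetric matrices $E_{ab}$ and a constant $\kappa$. A continuous function $u$ is a {\it viscosity solution} of \eqref{eq} if $F(D^2\varphi(X))\ge0$ whenever a $C^2$ function $\varphi$ touches $u$ from above at $X$, and $F(D^2\varphi(X))\le0$ whenever it touches from below.

By the work of Caffarelli and Trudinger, viscosity solutions are locally $C^{1,\alpha}$ for some $\alpha>0$, see [CC]. The first solutions outside $C^2$, and then outside $C^{1,1}$, were built from the quaternions in [NV1], [NV2]. For Hessian equations, [NV4] uses the algebra $\Oc$ of octonions and the cubic form
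$$P(X)=P_{24}(X)=\re((xy)z),\qquad X=(x,y,z)\in\Oc^3=\R^{24}.$$
Other cubic forms give examples in dimensions 12 [NV3] and 5 [NTV1], [NV5]; see also the monograph [NTV2].

Theorem 1.1 of [NV4] asserts that, for every $\delta\in[1,2)$ and every 21-dimensional plane (linear subspace) $H\subset\R^{24}$, the function
$$w=\bigl(P(X)/|X|^\delta\bigr)_{|H}$$
solves a uniformly elliptic Hessian equation in the unit ball of $H$. The following example contradicts this. In it $e_1,e_2$ are orthogonal imaginary units.

\medskip
{\bf Proposition 1.1.} {\it Let $H=\{(x,y,z):\ y-\bar z\perp 1,e_1,e_2\}$, so that $\dim H=21$. For no $\delta\in[1,2)$ is $w$ a viscosity solution of a uniformly elliptic Hessian equation in the unit ball of $H$.}

\medskip
The trouble is that $P$ is harmonic but its restriction to $H$ need not be. The last step in the proof of [NV4, Proposition 4.1], where a trace is said to vanish, tacitly assumes that it is. The remedy is to take the harmonic part of the restriction. With $n=\dim H$ and $\Delta$ the Laplacian of $H$, put
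\begin{equation}\label{Q}
Q=P_{|H}-|X|^2\ell,\qquad \ell=\frac{\Delta(P_{|H})}{2n+4}.
\end{equation}
The function $\ell$ is linear, so $\Delta(|X|^2\ell)=(2n+4)\ell$ and $\Delta Q=0$.

Our equation is built from one rational function of three variables. For $s\in\R^3$ let $m=(s_1+s_2+s_3)/3$ and $\nu_i=s_i-m$, and set
\begin{equation}\label{g}
g(s_1,s_2,s_3)=m-\frac{2\nu_1\nu_2\nu_3}{\nu_1^2+\nu_2^2+\nu_3^2},
\end{equation}
the fraction being read as $0$ when $\nu=0$.

\medskip
{\bf Theorem 1.1.} {\it Let $1\le\delta<2$ and let $H\subset\R^{24}$ be any plane of dimension $n\ge21$. Then $u=Q(X)/|X|^\delta$ is a viscosity solution, in all of $H$, of the Hessian equation \eqref{eq} with
\begin{equation}\label{F}
F(S)=\Tr S+\gamma\, g\bigl(\lambda_3(S),\lambda_{11}(S),\lambda_{19}(S)\bigr),
\qquad\gamma=\frac{\delta(n+4-\delta)}{2-\delta}.
\end{equation}
This $F$ satisfies \eqref{ell} with $C=n+\gamma$. If $P_{|H}$ is harmonic, then $u=w$.}

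\medskip
The last sentence gives the assertion of [NV4], unchanged, whenever its tacit assumption holds. This includes all planes $H_1\times H_2\times H_3$ with $H_i\subset\Oc$, such as $({\rm Im}\,\Oc)^3$, because $P$ is linear in each of $x,y,z$. We do not decide whether the uncorrected function $w$ solves a uniformly elliptic Hessian equation on some of the remaining planes. The consequence drawn in [NV4] is unaffected: $u$ is $C^{1,2-\delta}$ and no better (Remark 4.1).

The second theorem of [NV4] is deduced there from the same Proposition 4.1. It is nevertheless true as stated, and we prove it with no correction.

\medskip
{\bf Theorem 1.2.} {\it Let $1\le\delta<2$ and let $H\subset\R^{24}$ be any plane of dimension $n\ge21$. Then $w$ is a viscosity solution, in all of $H$, of a uniformly elliptic Isaacs equation.}

\medskip
The proofs in [NV3], [NV4], [NTV1] compare the Hessians at all pairs of points and then obtain $F$ from an extension lemma. Chu [Ch1], [Ch2] has recently carried out such a comparison without coordinates, for $\delta=1$ and the cubic forms of Jordan algebras; his operators are not required to be Hessian. An explicit Hessian equation is known for the five-dimensional example with $\delta=1$, see [Tk, Theorem 1.2], but its operator is a quintic polynomial and so does not satisfy \eqref{ell} globally.

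The proof of Theorem 1.1 needs no comparison of two points and no extension lemma. We simply substitute $u$ into \eqref{F}. The case analysis of [NV4, Lemma 4.1] gives way to the fact that the partial derivatives of $g$ are squares. The ${\rm Spin}(8)$ reduction and the explicit matrices of [NV4, Section 3] give way to one Moufang identity.

Several ingredients are due to Nadirashvili and Vl\u adu\c t. The multiple eigenvalues of $D^2P$ (Proposition 3.1, reproved below) and their use through interlacing come from [NV4]. The idea of balancing the trace against a middle eigenvalue appears in [NV3, Section 3]. Section 5 uses their device of restricting to $a^\perp\cap b^\perp$, and their choice of the family of operators in [NV4, Lemma 5.1].

Section 2 contains two elementary lemmas, and Section 3 locates the multiple eigenvalues of $D^2P$. Theorem 1.1 and Proposition 1.1 are proved in Section 4, and Theorem 1.2 in Section 5.

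\section{Preliminary results}

We identify symmetric operators with quadratic forms, and write $S_{|V}$ for the restriction of the form $S$ to a subspace $V$. We use two standard consequences of the min-max principle [HJ, Chapter 4]. First, $S\le S'$ implies $\lambda_j(S)\le\lambda_j(S')$ for all $j$. Second, if $V$ has codimension $k$, then
\begin{equation}\label{inter}
\lambda_j(S)\ge\lambda_j(S_{|V})\ge\lambda_{j+k}(S),\qquad 1\le j\le\dim V.
\end{equation}

\medskip
{\bf Lemma 2.1.} {\it The function $g$ has the following properties.

{\rm(a)} $g(cs_1+t,cs_2+t,cs_3+t)=c\,g(s_1,s_2,s_3)+t$ for all $c,t\in\R$.

{\rm(b)} If $T^3-T+2W$ has the real roots $\mu_1,\mu_2,\mu_3$, then $g(\mu_1,\mu_2,\mu_3)=2W$.

{\rm(c)} $g$ is nondecreasing in each variable.}

\medskip
{\it Proof.} Part (a) is clear from \eqref{g}. Part (b) follows from $\sum\mu_i=0$, $\sum\mu_i^2=2$ and $\mu_1\mu_2\mu_3=-2W$.

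Since $g$ is continuous, and a line parallel to a coordinate axis contains at most one point with $\nu=0$, for (c) it suffices to show that $\partial g/\partial s_i\ge0$ where $\nu\ne0$. By (a) we may assume $|\nu|^2=2$. Put $p=\nu_1\nu_2\nu_3=\frac13\sum\nu_j^3$. The $\nu_i$ are then the roots of $T^3-T-p$, so $p=\nu_i^3-\nu_i$. At such a point $\partial|\nu|^2/\partial s_i=2\nu_i$ and $\partial p/\partial s_i=\nu_i^2-\frac23$. Hence
$$\frac{\partial g}{\partial s_i}=\frac13-\Bigl(\nu_i^2-\frac23\Bigr)+p\,\nu_i=(1-\nu_i^2)^2,$$
which is nonnegative.\eop

\medskip
{\bf Lemma 2.2.} {\it Let $F$ satisfy \eqref{ell} and $F(0)=0$. Let $v$ be a continuous odd function on $\R^n$ which is $C^2$ and satisfies $F(D^2v)=0$ away from the origin. Then $v$ is a viscosity solution in $\R^n$.}

\medskip
{\it Proof.} Away from the origin this follows from the monotonicity of $F$. If $\varphi$ touches $v$ from above at $0$, then $\varphi(0)=0$ and $\varphi(X)+\varphi(-X)\ge v(X)+v(-X)=0$ near $0$. So $D^2\varphi(0)\ge0$ and $F(D^2\varphi(0))\ge0$. For touching from below, reverse the inequalities.\eop

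\section{Cubic form $P=P_{24}$}

The scalar product on $\Oc$ is $\ip pq=\re(p\bar q)$. We need the standard identities [SV, Chapter 1]
$$|pq|=|p||q|,\qquad \overline{pq}=\bar q\,\bar p,\qquad (p\bar q)q=|q|^2p,$$
$$\re(pq)=\re(qp),\qquad \re((pq)r)=\re(p(qr)),$$
and Moufang's identity $(qp)(rq)=(q(pr))q$. In particular,
$$P(x,y,z)=\ip x{\overline{yz}}=\ip y{\overline{zx}}=\ip z{\overline{xy}}.$$

\medskip
{\bf Proposition 3.1.} {\it Let $a=(x,y,z)$ be a unit vector, $W=P(a)$ and $A=D^2P(a)$. Then $T^3-T+2W$ has real roots $\mu_1\ge\mu_2\ge\mu_3$, with $\mu_1\ge1/\sqrt3$, and
$$\lambda_j(A)=\mu_1,\qquad\lambda_{8+j}(A)=\mu_2,\qquad\lambda_{16+j}(A)=\mu_3\qquad(2\le j\le7).$$}

{\it Proof.} The value of the form $A$ at $(\xi,\eta,\zeta)$ is
$$2P(\xi,\eta,z)+2P(\xi,y,\zeta)+2P(x,\eta,\zeta).$$
Thus on $\Oc\oplus\Oc^2$ we have
$$A=\begin{pmatrix}0&U^t\\ U&K\end{pmatrix},\qquad
U\xi=(\overline{z\xi},\overline{\xi y}),\qquad
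K(\eta,\zeta)=(\overline{\zeta x},\overline{x\eta}).$$
The operator $K$ is symmetric and traceless. Since the norm is multiplicative, $K^2=|x|^2I$ and $U^tU=(|y|^2+|z|^2)I$. So for $T\ne\pm|x|$
$$\det(T-K)=(T^2-|x|^2)^8,\qquad (T-K)^{-1}=\frac{T+K}{T^2-|x|^2}.$$
Put $R=U^tKU$. Schur's determinant formula and $|a|=1$ give
\begin{equation}\label{char}
\det(T-A)=\det(T-K)\det\bigl(T-U^t(T-K)^{-1}U\bigr)=\det(T^3-T-R).
\end{equation}

Let $p=yz$. By Moufang's identity and $\xi p=2\re(\xi p)-\bar p\,\bar\xi$,
$$(\xi y)(z\xi)=(\xi p)\xi=2\re(\xi p)\,\xi-|\xi|^2\bar p.$$
Hence for $\xi\perp x$
$$\ip{R\xi}\xi=2P(x,\overline{z\xi},\overline{\xi y})=2\ip x{(\xi y)(z\xi)}=-2W|\xi|^2.$$
So the form $R$ equals $-2WI$ on a hyperplane of $\Oc$. By \eqref{inter}, its eigenvalues $r_1\ge\dots\ge r_8$ satisfy $r_2=\dots=r_7=-2W$.

By \eqref{char}, the eigenvalues of $A$ are the roots of the eight cubics $T^3-T-r_j$, so all these roots are real. By Rolle's theorem, the largest, middle and smallest root of each cubic lie respectively in
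$$[1/\sqrt3,\infty),\qquad[-1/\sqrt3,1/\sqrt3],\qquad(-\infty,-1/\sqrt3].$$
The ordered spectrum of $A$ therefore consists of the eight largest roots, then the eight middle ones, then the eight smallest. As $T^3-T$ is strictly monotone on each interval, each group of eight is ordered like the $r_j$ or in reverse. Its six inner members thus come from $r_2,\dots,r_7$.\eop

\medskip
Applying \eqref{inter} once more, we obtain

\medskip
{\bf Corollary 3.1.} {\it If $V\subset\R^{24}$ has codimension $k$ and $2\le j\le7-k$, then
$$\lambda_j(A_{|V})=\mu_1,\qquad\lambda_{8+j}(A_{|V})=\mu_2,\qquad\lambda_{16+j}(A_{|V})=\mu_3.$$}

\section{Proof of Theorem 1.1}

We first check ellipticity. Adding $N\ge0$ to $S$ raises each $\lambda_j(S)$ by an amount between $0$ and $\|N\|$. By Lemma 2.1(a),(c), the same is true of $g(\lambda_3,\lambda_{11},\lambda_{19})$. Since $\|N\|\le\Tr N\le n\|N\|$ and $\gamma>0$, we get \eqref{ell} with $C=n+\gamma$.

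The function $u$, with $u(0)=0$, is continuous, odd and homogeneous, and $F(cS)=cF(S)$ for $c\ge0$. By Lemma 2.2 it remains to show that $F(M)=0$ for $M=D^2u(a)$, where $a\in H$ is a unit vector.

For $v\perp a$ we have $|a+tv|^\beta=1+\frac\beta2t^2|v|^2+O(t^4)$. Hence, for a smooth function $f$ and a subspace $V\perp a$,
\begin{equation}\label{tang}
D^2(|X|^\beta f)(a)_{|V}=D^2f(a)_{|V}+\beta f(a)I.
\end{equation}
Take $V=H\cap a^\perp$. Using \eqref{tang} with $\beta=-\delta$ and then with $\beta=2$, we find
$$M_{|V}=D^2P(a)_{|V}-\sigma I,\qquad \sigma=\delta Q(a)+2\ell(a).$$
The space $V$ has codimension at most 4 in $\R^{24}$, so Corollary 3.1 applies with $j=2$ and $j=3$. It is also a hyperplane of $H$, so \eqref{inter} gives
$$\mu_1-\sigma=\lambda_2(M_{|V})\ge\lambda_3(M)\ge\lambda_3(M_{|V})=\mu_1-\sigma.$$
In the same way $\lambda_{11}(M)=\mu_2-\sigma$ and $\lambda_{19}(M)=\mu_3-\sigma$. By Lemma 2.1(a),(b) and \eqref{Q},
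\begin{equation}\label{gM}
g\bigl(\lambda_3(M),\lambda_{11}(M),\lambda_{19}(M)\bigr)=2P(a)-\sigma=(2-\delta)Q(a).
\end{equation}
On the other hand, $\Delta Q=0$ and $\ip a{\nabla Q(a)}=3Q(a)$, so the product rule gives
\begin{equation}\label{trM}
\Tr M=-6\delta Q(a)-\delta(n-2-\delta)Q(a)=-\delta(n+4-\delta)Q(a).
\end{equation}
Adding $\gamma$ times \eqref{gM} to \eqref{trM}, we get $F(M)=0$. Theorem 1.1 is proved.\eop

\medskip
{\it Remark 4.1.} Since $\lambda_3(M)>\lambda_{19}(M)$, the function $u$ is not identically zero. It is smooth off the origin and homogeneous of degree $3-\delta$, so it is $C^{1,2-\delta}$, and for $\delta>1$ this exponent cannot be raised near $0$. For $\delta=1$ it is not $C^2$: a $C^2$ function homogeneous of degree two is a quadratic form, whereas $u$ is odd.

\medskip
{\it Proof of Proposition 1.1.} The point $a=(1,0,0)$ lies in $H$. Both $P$ and $\nabla P$ vanish there, so $D^2w(a)=D^2P(a)_{|H}$. The form $D^2P(a)$ is $2\ip\eta{\bar\zeta}$. Its eigenvalues are $1,0,-1$, with the eight-dimensional eigenspaces
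$$\{(0,\eta,\bar\eta)\},\qquad\{(\xi,0,0)\},\qquad\{(0,\eta,-\bar\eta)\}.$$
The plane $H$ is the orthogonal complement of a three-dimensional subspace of the last one. As $w$ is odd, the ordered spectra of $D^2w(a)$ and $D^2w(-a)$ are
$$(\underbrace{1,\dots,1}_{8},\underbrace{0,\dots,0}_{8},\underbrace{-1,\dots,-1}_{5})
\quad\text{and}\quad
(\underbrace{1,\dots,1}_{5},\underbrace{0,\dots,0}_{8},\underbrace{-1,\dots,-1}_{8}).$$
The first is termwise at least the second, and they differ. At $\pm a/2$ both are multiplied by $2^{\delta-1}$. Hence
$$F(D^2w(a/2))>F(D^2w(-a/2))$$
for every uniformly elliptic Hessian $F$. But $w$ is smooth near $\pm a/2$, so if it were a viscosity solution both sides would vanish.\eop

\section{Isaacs equation}

We now prove Theorem 1.2. For $a\in H\setminus\{0\}$ put
$$M(a)=|a|^\delta D^2w(a),\qquad\tau(a)=P(a)/|a|^2,$$
and let $M(0)=0$, $\tau(0)=0$. The map $M$ is positively homogeneous of degree one and smooth off the origin. So $\|M(a)-M(b)\|\le L|a-b|$ for some $L>0$. Set
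$$\kappa=1+\frac{2\sqrt3\,nL}{2-\delta},$$
and let $\mathcal E$ be the set of symmetric operators $E$ on $H$ with $I\le E\le\kappa I$.

\medskip
{\bf Lemma 5.1.} {\it For all $a,b\in H$ there is $E\in\mathcal E$ with
$$\Tr\bigl(E(M(a)-M(b))\bigr)\ge0.$$}

{\it Proof.} Choose a 19-dimensional subspace $V\subset H$ orthogonal to $a$ and $b$. For $c\in H$ let $A_c=D^2P(c)_{|V}$, which is linear in $c$. Corollary 3.1 with $k=5$, $j=2$, together with Lemma 2.1(a),(b), gives
\begin{equation}\label{Ac}
g\bigl(\lambda_2(A_c),\lambda_{10}(A_c),\lambda_{18}(A_c)\bigr)=2\tau(c),\qquad\lambda_1(A_c)\ge|c|/\sqrt3.
\end{equation}
Put $\Lambda=\lambda_1(A_{a-b})$. Then $A_a\le A_b+\Lambda I$, so $2\tau(a)\le2\tau(b)+\Lambda$ by \eqref{Ac} and Lemma 2.1(a),(c).

Let $S=M(a)-M(b)$. By \eqref{tang} and homogeneity,
$$S_{|V}=A_{a-b}-\delta\bigl(\tau(a)-\tau(b)\bigr)I.$$
Therefore
$$\lambda_1(S)\ge\Lambda-\frac\delta2\Lambda\ge\frac{2-\delta}{2\sqrt3}\,|a-b|.$$
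Let $e$ be a unit eigenvector of $S$ for $\lambda_1(S)$, and take $E=I+(\kappa-1)e\otimes e$. Since $\Tr S\ge-nL|a-b|$, the choice of $\kappa$ gives $\Tr(ES)=\Tr S+(\kappa-1)\lambda_1(S)\ge0$.\eop

\medskip
{\it End of the proof of Theorem 1.2.} We claim that for any unit vectors $a,b\in H$ some $E\in\mathcal E$ satisfies
\begin{equation}\label{sep}
\Tr(EM(b))\ge0\ge\Tr(EM(a)).
\end{equation}
Otherwise the compact convex set
$$\bigl\{\bigl(\Tr(EM(b)),-\Tr(EM(a))\bigr):\ E\in\mathcal E\bigr\}\subset\R^2$$
misses the closed positive quadrant. Separating the two strictly, we find $\alpha,\beta\ge0$ such that $\Tr\bigl(E(\beta M(b)-\alpha M(a))\bigr)<0$ for all $E\in\mathcal E$. This contradicts Lemma 5.1 for the points $\beta b$ and $\alpha a$.

In particular, the compact convex sets $\mathcal E_b=\{E\in\mathcal E:\Tr(EM(b))\ge0\}$ are nonempty. Define
$$G(S)=\sup_{|b|=1}\ \inf_{E\in\mathcal E_b}\Tr(ES).$$
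This is an operator of the form \eqref{isaacs}. To make the two parameters independent, let $E$ run over all of $\mathcal E$ and replace it by the point of $\mathcal E_b$ nearest to it in the Frobenius norm. Also $G(0)=0$, and $\Tr N\le G(S+N)-G(S)\le\kappa\Tr N$ for $N\ge0$, so $G$ satisfies \eqref{ell}.

Let $a\in H$ be a unit vector. Taking $b=a$ gives $G(M(a))\ge0$, while \eqref{sep} gives $G(M(a))\le0$. By homogeneity $G(D^2w)=0$ away from the origin, and Lemma 2.2 finishes the proof.\eop

\bigskip
\centerline{REFERENCES}

\medskip\noindent
[CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, R.I., 1995.

\medskip\noindent
[Ch1] B.Z. Chu, {\it Nirenberg's theorem and singular solutions from traceless symmetric matrices}, arXiv:2609.25416.

\medskip\noindent
[Ch2] B.Z. Chu, {\it Singular solutions from simple Euclidean Jordan algebras}, arXiv:2611.04378.

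\medskip\noindent
[HJ] R. Horn, C. Johnson, {\it Matrix Analysis}, 2nd ed., Cambridge Univ. Press, Cambridge, 2013.

\medskip\noindent
[NTV1] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012); arXiv:1111.0329.

\medskip\noindent
[NTV2] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it Nonlinear Elliptic Equations and Nonassociative Algebras}, Math. Surveys Monogr. 200, Amer. Math. Soc., Providence, R.I., 2014.

\medskip\noindent
[NV1] N. Nadirashvili, S. Vl\u adu\c t, {\it Nonclassical solutions of fully nonlinear elliptic equations}, Geom. Funct. Anal. 17 (2007), 1283--1296.

\medskip\noindent
[NV2] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular viscosity solutions to fully nonlinear elliptic equations}, J. Math. Pures Appl. 89 (2008), 107--113.

\medskip\noindent
[NV3] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian fully nonlinear elliptic equations}, Adv. Math. 228 (2011); arXiv:0805.2694.

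\medskip\noindent
[NV4] N. Nadirashvili, S. Vl\u adu\c t, {\it Nonclassical solutions of fully nonlinear elliptic equations II: Hessian equations and octonions}, arXiv:0912.3126. (Our comments and numbering refer to this text.)

\medskip\noindent
[NV5] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian elliptic equations in five dimensions}, J. Math. Pures Appl. 100 (2013); arXiv:1211.5812.

\medskip\noindent
[SV] T.A. Springer, F.D. Veldkamp, {\it Octonions, Jordan Algebras and Exceptional Groups}, Springer, Berlin, 2000.

\medskip\noindent
[Tk] V. Tkachev, {\it Spectral properties of nonassociative algebras and breaking regularity for nonlinear elliptic type PDEs}, arXiv:1901.02765.

\end{document}
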